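\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\kk}{\Bbbk}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Classical and quantum solutions of the simplex equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $n$-simplex equation is the $n$-dimensional analog of the quantum
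Yang--Baxter equation; for $n=3$ it is Zamolodchikov's tetrahedron
equation. For every $n$ we describe all solutions of its classical limit in
a finite dimensional algebra, in terms of classical $r$-matrices.

We prove that each of these solutions can be quantized. For $n=2$ this is a
theorem of Etingof and Kazhdan. We also prove that our quantization formula
gives every formal deformation of the identity solution.

We deduce that every irreducible solution in a Zariski neighborhood of the
identity is a product of solutions of the ordinary Yang--Baxter equation.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the higher dimensional analogs of the Yang--Baxter
equation and their classical limits.

Fix an integer $n\ge 2$ and a unital associative algebra $A$ over a field
$\kk$ of characteristic zero. Let $E$ be the set of edges of the complete
graph on $[n+1]=\{1,\dots,n+1\}$. For $x\in A^{\otimes n}$ and a vertex $i$,
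let $x_i\in A^{\otimes E}$ be obtained by putting the $n$ factors of $x$ on
the $n$ edges $ij$, in increasing order of $j$. The \emph{$n$-simplex
equation} for $R\in A^{\otimes n}$ is
\begin{equation}\label{quant}
R_1R_2\cdots R_{n+1}=R_{n+1}\cdots R_2R_1
\end{equation}
(see \cite{BS,MN}). For $n=2$ it is the quantum Yang--Baxter equation. For
$n=3$, with the edges numbered lexicographically, it is the tetrahedron
equation \cite{Z}
$$
R^{123}R^{145}R^{246}R^{356}=R^{356}R^{246}R^{145}R^{123}.
$$
If $R=1+\hbar r+O(\hbar^2)$ solves (\ref{quant}), then $r$ solves the
\emph{classical $n$-simplex equation}
\begin{equation}\label{class}
\sum_{i<j}[r_i,r_j]=0,
\end{equation}
and $R$ is called a \emph{quantization} of $r$.

For $n=2$, Drinfeld \cite{Dr2} asked whether every solution of
(\ref{class}) has a quantization, and Etingof and Kazhdan \cite{EK1,EK2}
proved that it does. Bartholdi, Enriquez, Etingof and Rains \cite{BEER}
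used this theorem to compare the Lie algebras and the groups defined by the
two equations. For $n\ge 3$ one would like to know whether the same theorem
holds, and whether it leads to new objects, which would be to higher
dimensional lattice models what quantum groups are to two-dimensional ones.

We answer both questions. We assume throughout that $1\notin[A,A]$, which is
automatic if $A$ is finite dimensional. Our results are the following.

1. We describe the solutions of (\ref{class}) (Theorem \ref{thmclass}).
Apart from terms acting on a single factor, a solution consists of a
classical $r$-matrix on a direct sum of $n-1$ copies of $A$, and an
invariant tensor whose factors commute.

2. We prove that every solution of (\ref{class}) has a quantization, and
give a formula for it (Theorem \ref{thmquant}).

3. For finite dimensional $A$, we show that this formula is an isomorphism
from the formal neighborhood of $0$ in the scheme (\ref{class}) to the
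formal neighborhood of $1$ in the scheme (\ref{quant})
(Theorem \ref{thmformal}).

4. For $A=\End V$, we show that every irreducible solution of (\ref{quant})
in a Zariski neighborhood of $1$ is a product of $\binom n2$ Yang--Baxter
operators acting on separate tensor factors (Theorem \ref{thmlayer}). Thus
deformations of the identity give no irreducible solutions beyond those
which come from dimension two.

\begin{remark}
1. Solutions of the tetrahedron equation built from Yang--Baxter operators
are well known; see Hietarinta \cite{Hi} and Carter and Saito \cite{CS}.
What is new in the fourth result is that there are no others. The classical
simplex equation is considered in \cite{Ba}. The classical limit of a
different equation, that of Frenkel and Moore, is studied in \cite{FM,CT}.
We know of no earlier classification or quantization theorem for
(\ref{class}) with $n\ge3$. Our main tool is the universal twist of
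\cite{EK1,EK2,En}.

2. The results concern constant solutions near the identity. They do not
cover solutions far from the identity, or algebras such as the Weyl algebra,
in which $1$ is a commutator. For solutions with spectral parameters we
obtain only the classical statement, Proposition \ref{graphs}.
\end{remark}

\section{Colors and layered solutions}

\subsection{Notation}
Superscripts show the positions in which a tensor is placed. We will need
coefficients in an arbitrary commutative $\kk$-algebra $K$. We then write
$A$ for $A\otimes K$ and take tensor products over $K$.

We say that a given factor of a tensor $x$ \emph{commutes} with a given
factor of a tensor $y$ if $[x,y]=0$ when $x$ and $y$ are placed so as to
overlap in these two factors only. Over a field, the \emph{legs} of $x$ in
position $p$ are the elements of $A$ obtained by applying linear functionals
in all the other positions. In this case two factors commute if and only if
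their legs do.

Choose a hyperplane $A_0\subset A$ which contains $[A,A]$ but not $1$. For
$A=\End V$ we take $A_0=\mathfrak{sl}(V)$. For any finite set $S$ we get a
decomposition
$$
A^{\otimes S}=\bigoplus_{G\subset S}A_0^{\otimes G},
$$
with $1$ in the positions outside $G$. We call $G$ the \emph{support} of the
corresponding summand.

\subsection{Colors}
A \emph{triangle} is a three-element subset $\tau\subset[n+1]$. If
$\tau=e\cup\{l\}$ for an edge $e$, then the \emph{color} of $e$ in $\tau$ is
the rank of $l$ in the ordered set $[n+1]\setminus e$. So colors belong to
$[n-1]$. We number the edges of $\tau=\{i<j<l\}$ by $1,2,3$ in the order
$ij,il,jl$. The following facts are immediate.

\begin{enumerate}
\item[(F1)] A given edge takes each color in exactly one triangle.
\item[(F2)] The edges $1,2,3$ of $\{i<j<l\}$ have colors $l-2,\ j-1,\ i$.
This is a bijection between triangles and triples of colors $a\ge b\ge c$.
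\item[(F3)] For $p<q$, the $p$-th and $q$-th edges at a vertex $i$ span a
triangle, in which their colors are $q-1$ and $p$. They are its edges
$(1,2)$, $(1,3)$ or $(2,3)$, according as $i$ is its smallest, middle or
largest vertex.
\end{enumerate}

\subsection{Layered solutions}
Let $V=V_1\otimes\dots\otimes V_{n-1}$, and let
$S_{ab}\in GL(V_a\otimes V_b)$ for $a\ge b$. We regard $S_{ab}$ as an
operator on $V\otimes V$, and set
\begin{equation}\label{layered}
R=\prod_{1\le p<q\le n}S_{q-1,p}^{pq}.
\end{equation}
The terms of this product act on disjoint tensor factors. By (F1) and (F2)
we have $V^{\otimes E}=\bigotimes_{a\ge b\ge c}V_a\otimes V_b\otimes V_c$.
By (F3), the simplex equation for $R$ reads
\begin{equation}\label{tensorybe}
\bigotimes_{a\ge b\ge c}S_{ab}^{12}S_{ac}^{13}S_{bc}^{23}
=\bigotimes_{a\ge b\ge c}S_{bc}^{23}S_{ac}^{13}S_{ab}^{12}.
\end{equation}
So $R$ is a solution provided that the Yang--Baxter equations
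\begin{equation}\label{ybe}
S_{ab}^{12}S_{ac}^{13}S_{bc}^{23}=S_{bc}^{23}S_{ac}^{13}S_{ab}^{12},
\qquad a\ge b\ge c,
\end{equation}
hold. We call a solution in $(\End V)^{\otimes n}$ \emph{layered} if it is
given by (\ref{layered}) and (\ref{ybe}) for some tensor decomposition of
$V$. Some of the $V_a$ may be one-dimensional.

\section{Classification and quantization of solutions}

\subsection{The classical equation}
Decomposing by supports, we write any $r\in A^{\otimes n}$ uniquely as
\begin{equation}\label{coords}
r=\kappa+\sum_{p}h_p^{p}+\sum_{p<q}\rho_{q-1,p}^{pq}+D.
\end{equation}
Here $\kappa\in K$, $h_p\in A_0$, $\rho_{ab}\in A_0\otimes A_0$ for
$n-1\ge a\ge b\ge1$, and $D$ is the sum of the components whose support has
at least three elements. For $a<b$ we set $\rho_{ab}=-\rho_{ba}^{21}$.

Let $\g=A^{\oplus(n-1)}$, regarded as a Lie algebra, and let $\pr_a:\g\to A$
be the projections. The $\rho_{ab}$ are the components of an element
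$\rho\in\g\otimes\g$. We say that the first factor of $\rho_{ab}$ has color
$a$, and the second has color $b$. The only nonzero components of
$t=\rho+\rho^{21}$ are the diagonal ones, $t_a=\rho_{aa}+\rho_{aa}^{21}$.
Finally, for $i\in[n+1]$ we set
$$
H(i)=\sum_{p\ge i}h_i^{p}-\sum_{p<i}h_{i-1}^{p}\ \in A^{\otimes n}.
$$

\begin{theorem}\label{thmclass}
The element (\ref{coords}) solves the classical $n$-simplex equation if and
only if the following conditions hold.

(i) $\rho$ solves the classical Yang--Baxter equation
$$
[\rho^{12},\rho^{13}]+[\rho^{12},\rho^{23}]+[\rho^{13},\rho^{23}]=0.
$$

(ii) Factors of $\rho$ of different colors commute.

(iii) Let $0$ denote an additional tensor position. For all $p<q$ and every
color $c$, the element $D$ commutes with
$$
\rho_{q-1,c}^{p0}+\rho_{p,c}^{q0}\qquad\text{and}\qquad
\rho_{c,q-1}^{0p}+\rho_{c,p}^{0q}.
$$
It also commutes with $t_c^{p0}$ for all $p$ and $c$.

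(iv) Any two factors of $D$, in equal or different positions, commute.

(v) $[r,H(i)]=0$ for all $i\in[n+1]$.
\end{theorem}

Condition (v) holds for each component of $r$ separately. In particular, it
implies that the elements $h_p\in A$ commute with each other.

\subsection{Quantization}
A \emph{monomial} of degree $N$ in $\rho$ is an element of
$U(\g)^{\otimes m}$ obtained by distributing the $2N$ factors of
$\rho^{\otimes N}$ among the $m$ positions, and multiplying those in each
position in some order. As usual, $J^{12,3}=(\Delta\otimes{\rm id})(J)$ and
$J^{1,23}=({\rm id}\otimes\Delta)(J)$. We will use the following known
result.

\begin{theorem}[\cite{EK1,EK2,En}]\label{twist}
There are a series $\Phi$ in two noncommuting variables with constant term
$1$, and a series
$$
J=1+\tfrac{\hbar}{2}\rho+\sum_{N\ge2}\hbar^NJ_N,
$$
where $J_N$ is a universal $\QQ$-linear combination of monomials of degree
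$N$ in two positions, with the following property. Let $\g$ be a Lie algebra
over $K$ which is free as a $K$-module. Let $\rho\in\g\otimes\g$ solve the
classical Yang--Baxter equation, and let $t=\rho+\rho^{21}$. Then
\begin{equation}\label{twisteq}
J^{1,23}J^{23}=\Phi(\hbar t^{12},\hbar t^{23})\,J^{12,3}J^{12},
\end{equation}
and $\cR=(J^{21})^{-1}e^{\hbar t/2}J$ satisfies
$\cR^{12}\cR^{13}\cR^{23}=\cR^{23}\cR^{13}\cR^{12}$.
\end{theorem}

Here $\Phi$ is a rational Drinfeld associator \cite{Dr1}. Both identities
are formal consequences of the classical Yang--Baxter equation, so any ring
$K$ is allowed; see \cite[Theorem 1.2]{EK2}, and the universal algebras of
\cite{En}, where the twist is our $J^{-1}$.

Now let $r$ be as in (\ref{coords}). Let $J_{ab}\in A^{\otimes2}[[\hbar]]$
be the image of $J$ under $\pr_a\otimes\pr_b$, and define $\cR_{ab}$ in the
same way. Set
$$
\bJ=\prod_{p<q}J_{q-1,p}^{pq},\quad
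\bJ'=\prod_{p<q}J_{p,q-1}^{qp},\quad
T=\sum_{p<n}t_p^{p,p+1},\quad
g=\exp\Big(\frac\hbar2\sum_ph_p^p\Big).
$$
The products are taken in some fixed order. We will see that the order does
not matter if $r$ is a solution.

\begin{theorem}\label{thmquant}
If $r$ solves the classical $n$-simplex equation, then
\begin{equation}\label{formula}
R=e^{\hbar\kappa}\,g\,(\bJ')^{-1}\,e^{\hbar T/2}\,e^{\hbar D}\,\bJ\,g
\end{equation}
solves the $n$-simplex equation, and $R=1+\hbar r+O(\hbar^2)$.
\end{theorem}

\subsection{Solutions near the identity}
Suppose that $A$ is finite dimensional. Formula (\ref{formula}) makes sense
for every $r\in A^{\otimes n}$, and the coefficient of $\hbar^N$ in it is a
homogeneous polynomial of degree $N$ in $r$. Setting $\hbar=1$, we obtain a
formal power series $Q(r)=1+r+\cdots$.

\begin{theorem}\label{thmformal}
The series $Q$ is an isomorphism from the formal completion at $0$ of the
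scheme (\ref{class}) to the formal completion at $1$ of the scheme
(\ref{quant}). In particular, every solution $R\in1+sA^{\otimes n}[[s]]$ of
(\ref{quant}) equals $Q(r)$ for a unique solution
$r\in sA^{\otimes n}[[s]]$ of (\ref{class}).
\end{theorem}

We call $R\in(\End V)^{\otimes n}$ \emph{irreducible} if its legs, taken in
all positions, generate the algebra $\End V$.

\begin{theorem}\label{thmlayer}
Let $\kk$ be algebraically closed and $V$ finite dimensional. There is a
Zariski neighborhood of $1$ in $(\End V)^{\otimes n}$ in which every
irreducible solution of the $n$-simplex equation is layered.
\end{theorem}

If $\dim V$ is prime, then all but one of the $V_a$ are one-dimensional.
This gives the following corollary.

\begin{corollary}
If $\dim V$ is prime, then every irreducible solution of the tetrahedron
equation in a Zariski neighborhood of $1$ has the form $S\otimes\gamma$ or
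$\gamma\otimes S$, where $S\in GL(V\otimes V)$ solves the Yang--Baxter
equation and $\gamma\in GL(V)$.
\end{corollary}

Irreducibility cannot be dropped, since every diagonal matrix is a solution.

\section{Proof of Theorem \ref{thmclass}}

\subsection{Decomposition by graphs}
In this subsection each $r_i$ is an arbitrary element of $A^{\otimes E}$
which involves only the edges at $i$. For $P\subset[n+1]\setminus\{i\}$, let
$r_i(P)$ be its component with support $\{ij:j\in P\}$. Put
$D_i=\sum_{|P|\ge3}r_i(P)$. Let $\eps(i,j)=1$ if $i<j$, and $\eps(i,j)=-1$
if $i>j$.

\begin{proposition}\label{graphs}
The equation $\sum_{i<j}[r_i,r_j]=0$ is equivalent to the following system.
In each line, different letters denote different vertices.

(a) $\big[r_i,\ \sum_{j\ne i}\eps(i,j)\,r_j(\{i\})\big]=0$.

(b) $[x,y]+[x,z]+[y,z]=0$, where $i<j<l$ and $x=r_i(\{j,l\})$,
$y=r_j(\{i,l\})$, $z=r_l(\{i,j\})$.

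(c) $[r_i(\{j,l\}),\,r_j(\{i,m\})]=0$.

(d) $[D_i,\ \eps(i,j)\,r_j(\{i,l\})+\eps(i,l)\,r_l(\{i,j\})]=0$.

(e) $[D_i,D_j]=0$.
\end{proposition}

\begin{proof}
The elements $r_i(P)$ and $r_j(P')$ can overlap only in the edge $ij$. So
they commute unless $j\in P$ and $i\in P'$. In that case, since
$[A,A]\subset A_0$, the support of their commutator is the union of their
supports. This union is a graph $G\subset E$ which contains $ij$, and all of
whose edges meet $ij$. Call an edge of $G$ with this property
\emph{central}.

The sets $P$ and $P'$ are the sets $N_i$ and $N_j$ of neighbors of $i$ and
$j$ in $G$. Hence the equation is equivalent to the system
\begin{equation}\label{graphcomp}
\sum_{i<j,\ ij\text{ central in }G}[r_i(N_i),r_j(N_j)]=0,
\qquad G\subset E.
\end{equation}

Suppose that $G$ has two central edges. They meet, so we may call them $ij$
and $il$. Then every edge of $G$ other than $jl$ contains $i$. So the graphs
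with a central edge are of four kinds.

First, $G$ may be a star with center $i$, possibly a single edge. All its
edges are central, and (\ref{graphcomp}) is the component of (a) with
support $G$.

Second, $G$ may be a triangle. Then (\ref{graphcomp}) is (b).

Third, $G$ may be a star with center $i$ and at least three leaves, together
with an edge joining two leaves $j,l$. Its central edges are $ij$ and $il$.
These graphs give the components of (d) in which $j,l\in P$, where $r_i(P)$
is the component of $D_i$ involved.

Any other $G$ has just one central edge $ij$, and $|N_i|,|N_j|\ge2$. Then
(\ref{graphcomp}) is a single commutator. If $|N_i|=|N_j|=2$, it is (c). If
$|N_i|,|N_j|\ge3$, it is a component of (e). If $|N_i|\ge3$ and
$N_j=\{i,l\}$, then $l\notin N_i$, and we get the components of (d) in which
just one of $j,l$ lies in $P$. The remaining components of (d) vanish
identically.
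\end{proof}

\begin{remark}
The proposition does not require the $r_i$ to be copies of one element, so
it applies to solutions with spectral parameters. For example, by (e), if
the legs of $D_i$ on the edge $ij$ generate $A=\End V$, then $D_j$ acts
trivially on that edge.
\end{remark}

\subsection{The constant case}
Now let the $r_i$ be the copies of the element (\ref{coords}). We translate
conditions (a)--(e) one at a time. Note that for $i<j$ the edge $ij$ is the
$(j-1)$-th edge at $i$ and the $i$-th edge at $j$. Thus every pair of
positions $p\ge p'$ is made to overlap by some pair of vertices, namely
$i=p'$ and $j=p+1$.

It follows that (e) is equivalent to (iv). It also follows that
$\sum_j\eps(i,j)r_j(\{i\})$ is the element $H(i)$ placed at the vertex $i$,
so (a) is equivalent to (v).

By (F3), the factor of $r_i(\{j,l\})$ on the edge $ij$ is a factor of $\rho$
whose color is the color of $ij$ in $\{i,j,l\}$. So by (F1), the two factors
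which overlap in (c) have different colors. Every two factors of different
colors occur in this way. Hence (c) is equivalent to (ii).

By (F2) and (F3), condition (b) says that
$$
C_{abc}:=[\rho_{ab}^{12},\rho_{ac}^{13}]+[\rho_{ab}^{12},\rho_{bc}^{23}]
+[\rho_{ac}^{13},\rho_{bc}^{23}]
$$
vanishes for $a\ge b\ge c$. Since $\rho_{ba}^{21}=-\rho_{ab}$ for $a\ne b$,
we have
$$
C_{bac}^{213}=-C_{abc}\quad(a\ne b),\qquad
C_{acb}^{132}=-C_{abc}\quad(b\ne c).
$$
Any triple can be sorted by exchanging adjacent unequal entries. So (b) is
equivalent to the vanishing of all the $C_{abc}$, which is (i).

It remains to treat (d). Fix $p<q$, and put $a=q-1$, $b=p$. Let $ij$ and
$il$ be the $p$-th and $q$-th edges at $i$. Call the edge $jl$ position $0$,
and let $c$ be its color in $\{i,j,l\}$. Set
$$
L_c=\rho_{ac}^{p0}+\rho_{bc}^{q0},\qquad
M_c=\rho_{ac}^{p0}-\rho_{cb}^{0q},\qquad
L'_c=\rho_{ca}^{0p}+\rho_{cb}^{0q}.
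$$
If $i\le p$, then $c=i$ and (d) reads $[D,L_c]=0$. If $p<i\le q$, then
$c=i-1$ and it reads $[D,M_c]=0$. If $i>q$, then $c=i-2$ and it reads
$[D,L'_c]=0$. As $i$ varies, we find that $D$ must commute with
$$
L_c\ \ (c\le b),\qquad M_c\ \ (b\le c\le a),\qquad L'_c\ \ (c\ge a).
$$
Now for every $c$ we have
$$
L_c=M_c+\delta_{bc}\,t_b^{q0},\qquad L'_c=-M_c+\delta_{ac}\,t_a^{p0}.
$$
So these conditions hold if and only if $D$ commutes with $t_a^{p0}$,
$t_b^{q0}$, and all the $L_c$ and $L'_c$. As $p$ and $q$ vary, the elements
$t_{q-1}^{p0}$ and $t_p^{q0}$ run through all colors in all positions. Hence
(d) is equivalent to (iii), and Theorem \ref{thmclass} follows.

\section{Proof of Theorem \ref{thmquant}}

The coefficient of $\hbar$ in (\ref{formula}) is $r$, because
$\frac12(\rho-\rho^{21}+t)=\rho$. We have to prove (\ref{quant}).

\subsection{Two lemmas}
Let $B$ be a $K$-algebra, $\Psi$ a set of linear maps $\g\to B$, and
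$\sigma\in\g\otimes\g$. A \emph{$\Psi$-monomial} in $\sigma$ is obtained by
applying a map from $\Psi$ to each factor of $\sigma^{\otimes N}$ and
multiplying the results in some order.

\begin{lemma}\label{leibniz}
(i) Let $z\in B$. If $z\otimes1+1\otimes z$ commutes with
$(\psi_1\otimes\psi_2)(\sigma)$ for all $\psi_1,\psi_2\in\Psi$, then $z$
commutes with all $\Psi$-monomials.

(ii) Let $\Psi'$ be a second set of maps. Suppose that each factor of
$(\psi_1\otimes\psi_2)(\sigma)$ commutes with each factor of
$(\psi'_1\otimes\psi'_2)(\sigma)$, for all $\psi_1,\psi_2\in\Psi$ and
$\psi_1',\psi_2'\in\Psi'$. Then $\Psi$-monomials commute with
$\Psi'$-monomials.
\end{lemma}

\begin{proof}
Expand the commutator by the Leibniz rule. In (i), the two terms which
involve a given copy of $\sigma$ add up to the image of
$[z\otimes1+1\otimes z,(\psi_1\otimes\psi_2)(\sigma)]$ under a linear map.
In (ii), each term is the image under a linear map of one of the commutators
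which are assumed to vanish.
\end{proof}

Let $\cT\subset U(\g)^{\otimes3}[[\hbar]]$ be the group of noncommutative
power series in $\hbar t^{12},\hbar t^{13},\hbar t^{23}$ with constant term
$1$. For an ordering $xyz$ of $\{1,2,3\}$ put $F^{xyz}=J^{xy,z}J^{xy}$, and
let $F=F^{123}$.

\begin{lemma}\label{transport}
Take either of the products $\cR^{12}\cR^{13}\cR^{23}$ and
$\cR^{23}\cR^{13}\cR^{12}$. Let $\cR^{xy}$ be one of its three terms, $W$
the product of the terms to the right of it, and $z$ the third index. Then
$J^{xy}WF^{-1}$ belongs to $(J^{xy,z})^{-1}\cT$ or to $(J^{z,xy})^{-1}\cT$.
\end{lemma}

\begin{proof}
By (\ref{twisteq}),
\begin{equation}\label{coset}
\cT F^{zxy}=\cT J^{z,xy}J^{xy}.
\end{equation}
Symmetrizing the classical Yang--Baxter equation shows that $t^{12}$
commutes with $\rho^{13}+\rho^{23}$ and with $\rho^{31}+\rho^{32}$. By Lemma
\ref{leibniz}(i), $t^{xy}$ therefore commutes with $J^{xy,z}$ and
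$J^{z,xy}$. Since $J^{yx}\cR^{xy}=e^{\hbar t^{xy}/2}J^{xy}$, we obtain
$$
F^{yxz}\cR^{xy}\in\cT F^{xyz},\qquad F^{zyx}\cR^{xy}\in\cT F^{zxy}.
$$

Read from right to left, the first product passes through the orderings
$123,132,312$, and the second through $123,213,231$. In each of the six
cases we get $F^wW\in\cT F$, where $w$ is an ordering in which $y$ directly
follows $x$. If $w=xyz$, the claim follows from the definition of $F^w$. If
$w=zxy$, it follows from (\ref{coset}).
\end{proof}

\subsection{The terms $\rho$ and $D$}
We first prove that $R'=(\bJ')^{-1}e^{\hbar T/2}e^{\hbar D}\bJ$ solves
(\ref{quant}).

For a triangle $\tau$ with colors $a,b,c$, let
$\phi_\tau:U(\g)^{\otimes3}\to A^{\otimes E}$ be the homomorphism which
applies $\pr_a\otimes\pr_b\otimes\pr_c$ and places the result on the edges
$1,2,3$ of $\tau$. Two different triangles have at most one common edge, and
it has different colors in them. So Theorem \ref{thmclass}(ii) and Lemma
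\ref{leibniz}(ii) give the following:
\begin{equation}\label{commute}
\text{for $\tau\ne\tau'$, the images of monomials in $\rho$ under
$\phi_\tau$ and $\phi_{\tau'}$ commute.}
\end{equation}

In view of (F3), this shows that in $\bJ$, $\bJ'$ and $T$ the terms which
belong to different pairs $p<q$ commute. Hence $R'=X\widetilde D$, where
$$
X=\prod_{p<q}\cR_{q-1,p}^{pq},\qquad
\widetilde D=\bJ^{-1}e^{\hbar D}\bJ.
$$
Moreover,
$$
X_i=\prod_{\tau\ni i}\phi_\tau(\cR^{xy}),\qquad
\bJ_i=\prod_{\tau\ni i}\phi_\tau(J^{xy}),
$$
where $xy=12$, $13$ or $23$ according as $i$ is the smallest, middle or
largest vertex of $\tau$. By (\ref{commute}) and Theorem \ref{twist},
\begin{equation}\label{Xeq}
\begin{aligned}
X_1\cdots X_{n+1}&=\prod_\tau\phi_\tau(\cR^{12}\cR^{13}\cR^{23})\\
&=\prod_\tau\phi_\tau(\cR^{23}\cR^{13}\cR^{12})=X_{n+1}\cdots X_1.
\end{aligned}
\end{equation}

Put $\bF=\prod_\tau\phi_\tau(F)$ and
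$\widehat D_i=\bF^{-1}e^{\hbar D_i}\bF$. The elements $\widehat D_i$ commute
with each other, by Theorem \ref{thmclass}(iv).

\begin{lemma}\label{move}
Let $Y=X_{i+1}\cdots X_{n+1}$ or $Y=X_{i-1}\cdots X_1$. Then
$\widetilde D_iY=Y\widehat D_i$.
\end{lemma}

\begin{proof}
It suffices to show that $\bJ_iY\bF^{-1}$ commutes with $D_i$. By
(\ref{commute}), this element is a product with one term for each triangle
$\tau$. If $i\notin\tau$, the term involves no edge at $i$, so it commutes
with $D_i$.

If $i\in\tau$, the term is $\phi_\tau(J^{xy}WF^{-1})$, in the notation of
Lemma \ref{transport}. Here $x$ and $y$ are the two edges of $\tau$ at $i$.
Let them be the $p$-th and $q$-th edges at $i$. By that lemma, it is enough
to check that $D_i$ commutes with the images under $\phi_\tau$ of
$J^{xy,z}$, $J^{z,xy}$, $t^{xz}$, $t^{yz}$ and $t^{xy}$.

The images of $J^{xy,z}$ and $J^{z,xy}$ are series of $\Psi$-monomials in
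$\rho$, where $\Psi$ consists of two maps. One is
$v\mapsto\pr_{q-1}(v)^p+\pr_p(v)^q$, and the other takes values on the edge
opposite to $i$. The first part of Theorem \ref{thmclass}(iii) gives the
hypothesis of Lemma \ref{leibniz}(i). So both images commute with $D_i$.

The images of $t^{xz}$ and $t^{yz}$ commute with $D_i$ by the second part of
Theorem \ref{thmclass}(iii). So does the image of $t^{xy}$, by Lemma
\ref{leibniz}(i) with $\sigma=t$.
\end{proof}

Applying Lemma \ref{move} to the terms from right to left, we get
\begin{align*}
R'_1\cdots R'_{n+1}&=X_1\cdots X_{n+1}\,\widehat D_1\cdots\widehat D_{n+1},\\
R'_{n+1}\cdots R'_1&=X_{n+1}\cdots X_1\,\widehat D_{n+1}\cdots\widehat D_1.
\end{align*}
The right hand sides agree by (\ref{Xeq}). Thus $R'$ solves (\ref{quant}).

\subsection{The terms $h_p$}

\begin{lemma}\label{Hinv}
The element $R'$ commutes with $H(i)$ for every $i$.
\end{lemma}

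\begin{proof}
By Theorem \ref{thmclass}(v), $D$ commutes with $H(i)$. Fix $p<q$, and put
$a=q-1$, $b=p$. Let $\alpha$ and $\beta$ be the terms of $H(i)$ in the
positions $p$ and $q$. Each of them is $\pm h_m$ for some $m$. Write
$(\alpha,\beta)$ for $\alpha\otimes1+1\otimes\beta$. By Lemma
\ref{leibniz}(i), it suffices to show that $\rho_{aa}$, $\rho_{bb}$,
$\rho_{ab}$, $\rho_{ba}$ commute with $(\alpha,\alpha)$, $(\beta,\beta)$,
$(\alpha,\beta)$, $(\beta,\alpha)$, respectively.

The element $\rho_{cc}$ occupies the positions $c,c+1$ of $r$. It commutes
with $(h_m,h_m)$ for every $m$: apply (v) to $H(m)$ if $m\le c$, and to
$H(m+1)$ if $m>c$. This gives the first two claims. The third is part of
(v). If $a\ne b$, the fourth follows from $\rho_{ba}=-\rho_{ab}^{21}$. If
$a=b$, it follows from
$(\beta,\alpha)=(\alpha,\alpha)+(\beta,\beta)-(\alpha,\beta)$.
\end{proof}

We may ignore the scalar $e^{\hbar\kappa}$, so that $R=gR'g$. The elements
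$g_1,\dots,g_{n+1}$ commute with each other. Put
$$
\Gamma=\prod_jg_j,\qquad u_i=\prod_{j<i}g_j\prod_{j>i}g_j^{-1}.
$$
Then $\Gamma u_1=g_1$, $u_i^{-1}u_{i+1}=g_ig_{i+1}$, and
$u_{n+1}^{-1}\Gamma=g_{n+1}$. Therefore
\begin{align*}
R_1\cdots R_{n+1}&=\Gamma\,(u_1R'_1u_1^{-1})\cdots
(u_{n+1}R'_{n+1}u_{n+1}^{-1})\,\Gamma,\\
R_{n+1}\cdots R_1&=\Gamma\,(u_{n+1}^{-1}R'_{n+1}u_{n+1})\cdots
(u_1^{-1}R'_1u_1)\,\Gamma.
\end{align*}
The part of $u_i$ on the edges at $i$ is $\exp(-\hbar H(i)/2)$. So $u_i$
commutes with $R'_i$ by Lemma \ref{Hinv}, and the equation for $R$ follows
from the equation for $R'$. This proves Theorem \ref{thmquant}.

\section{Proofs of Theorems \ref{thmformal} and \ref{thmlayer}}

\subsection{Formal solutions}
We use an argument of Hensel type, as was done for quantization functors in
\cite{EE}. Let $O$ be the ring of polynomial functions on $A^{\otimes n}$,
and $\mathfrak m$ the ideal of the origin. Let $I$ be the ideal generated by
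the coordinates $c_\nu$ of $\sum_{i<j}[r_i,r_j]$. Let $f_\nu\in\widehat O$
be the corresponding coordinates of $R_1\cdots R_{n+1}-R_{n+1}\cdots R_1$
for $R=Q(r)$.

Since $Q(r)=1+r+\cdots$, the series $Q$ identifies the formal neighborhoods
of $0$ and $1$ in $A^{\otimes n}$. So we have to show that the $f_\nu$
generate the ideal $\widehat I=I\widehat O$.

We have $f_\nu=c_\nu+(\text{terms of degree}\ge3)$. Apply Theorem
\ref{thmquant} to the tautological solution over the ring $K=O/I$. It shows
that every homogeneous component of $f_\nu$ lies in $I$. Since $I$ is
generated in degree $2$, we get $f_\nu-c_\nu\in\mathfrak m\widehat I$. By
Nakayama's lemma the $f_\nu$ generate $\widehat I$. This proves Theorem
\ref{thmformal}.

\subsection{Irreducible solutions}

\begin{lemma}\label{irr}
Let $r\in(\End V)^{\otimes n}$ be an irreducible solution of (\ref{class})
over a field of characteristic zero. Then $D=0$. After a finite extension of
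the field, there is a decomposition $V=V_1\otimes\dots\otimes V_{n-1}$ such
that $\rho_{ab}\in\End V_a\otimes\End V_b$, and $h_p=\sum_ch_{p,c}$ with
$h_{p,c}\in\mathfrak{sl}(V_c)$.
\end{lemma}

\begin{proof}
Let $\mathfrak d$ be the span of all the legs of $D$, and let $\fl_c$ be the
Lie algebra generated by the legs of $\rho$ of color $c$. Let $\fl$ be the
Lie algebra generated by $\mathfrak d$, the $\fl_c$ and the $h_p$. It lies
in $\mathfrak{sl}(V)$ and acts absolutely irreducibly, so it is semisimple.

If a tensor commutes with a sum $\sum_p\alpha_p^p$, then the span of its
legs in position $p$ is normalized by $\alpha_p$. For any $p$ and $m$, one
of $H(m)$ and $H(m+1)$ has the term $\pm h_m$ in position $p$. So by Theorem
\ref{thmclass}(v), each $h_m$ normalizes $\mathfrak d$ and each $\fl_c$.

Similarly, for any position $p$ and color $c$, part (iii) gives sums which
commute with $D$ and have any prescribed leg of $\rho$ of color $c$ in
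position $p$. (Use the pair of positions $(p,c+1)$ if $c\ge p$, and $(c,p)$
if $c<p$.) So each $\fl_c$ normalizes $\mathfrak d$. By (iv), $\mathfrak d$
is abelian. Thus it is an abelian ideal of $\fl$, and $D=0$.

By (ii), the $\fl_c$ are now commuting ideals of $\fl$. The quotient of
$\fl$ by their sum is generated by the commuting elements $h_p$, so it is
zero. Hence $\fl=\bigoplus_c\fl_c$. Over a finite extension, the irreducible
$\fl$-module $V$ is a tensor product of $\fl_c$-modules $V_c$.
\end{proof}

We now prove Theorem \ref{thmlayer}. Irreducibility is an open condition,
and the layered solutions form a constructible set by Chevalley's theorem.
So the set $Z$ of irreducible solutions which are not layered is
constructible. We must show that $1\notin\overline Z$.

Assume the contrary. Choosing a curve through $1$ whose generic point lies
in $Z$, we obtain a solution $R\in1+s(\End V)^{\otimes n}[[s]]$. It is
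irreducible over $\kk((s))$, and is not layered over any extension of this
field. By Theorem \ref{thmformal}, $R=Q(r)$ for a classical solution $r$
divisible by $s$.

Linear subspaces of a finite dimensional space over a complete field are
closed. So the legs of $R$ lie in the algebra generated by the legs of $r$,
and $r$ is irreducible. Apply Lemma \ref{irr}, and let $L$ be the finite
extension of $\kk((s))$ which it provides. It is again a complete field.

Since $D=0$, formula (\ref{formula}) becomes $e^{\hbar\kappa}gXg$. This is a
product (\ref{layered}), with
$$
S_{ab}(\hbar)=g_{ab}\cR_{ab}\,g_{ab},\qquad
g_{ab}=e^{\hbar h_{b,a}/2}\otimes e^{\hbar h_{a+1,b}/2},
$$
except that $S_{11}(\hbar)$ is also multiplied by $e^{\hbar\kappa}$. By
Theorem \ref{thmquant}, equation (\ref{tensorybe}) holds over $L[[\hbar]]$.
Hence the two sides of each equation (\ref{ybe}) differ by a scalar.
Comparing determinants, we see that this scalar is a root of unity. It is
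congruent to $1$ modulo $\hbar$, so it equals $1$. Thus the $S_{ab}(\hbar)$
satisfy (\ref{ybe}).

It remains to set $\hbar=1$. The series $\cR_{ab}$ and $e^{\hbar\kappa}$
converge there because $r$ is divisible by $s$. Since the $h_{p,c}$ are
traceless, each eigenvalue of $h_{p,c}$ is an average of eigenvalues of
$h_p$, and so has positive valuation. Hence the series $g_{ab}$ converge
too. Therefore $R$ is layered over $L$. This contradiction proves Theorem
\ref{thmlayer}.

\section{Groups and Lie algebras corresponding to the simplex equations}

For $N\ge n$, let $\mathbf S_{n,N}$ be the group with generators $R_I$,
where $I$ runs over the $n$-element subsets of $[N]$, and with the following
relations. The generators $R_I$ and $R_{I'}$ commute if $|I\cap I'|\le n-2$.
For every $U=\{u_1<\dots<u_{n+1}\}\subset[N]$, the generators
$R_i=R_{U\setminus\{u_i\}}$ satisfy (\ref{quant}). Define a Lie algebra
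$\mathfrak s_{n,N}$ over $\QQ$ with generators $r_I$ in the same way, using
(\ref{class}). For $n=2$ these are the triangular group $\mathbf{Tr}_N$ and
the triangular Lie algebra $\mathfrak{tr}_N$ of \cite{BEER}.

Let $\operatorname{gr}\operatorname{Lie}(\mathbf S_{n,N})$ be the associated
graded of the Malcev Lie algebra. The assignment $r_I\mapsto\log R_I$ defines
a surjection
$$
\varphi:\mathfrak s_{n,N}\to
\operatorname{gr}\operatorname{Lie}(\mathbf S_{n,N}).
$$

Let $B$ be the tensor product of copies of $A$ indexed by the
$(n-1)$-element subsets of $[N]$. A solution $r$ of (\ref{class}) defines a
Lie homomorphism $\mathfrak s_{n,N}\to B$. It sends $r_I$ to the copy of $r$
whose $p$-th factor is placed on the set $I$ with its $p$-th element
removed. The next statement extends \cite[Theorem 2.5]{BEER} to all $n$.

\begin{corollary}
Every homomorphism $\mathfrak s_{n,N}\to B$ obtained in this way vanishes on
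the kernel of $\varphi$.
\end{corollary}

\begin{proof}
Theorem \ref{thmquant} gives a homomorphism
$\mathbf S_{n,N}\to1+\hbar B[[\hbar]]$ with
$R_I\mapsto1+\hbar r_I+O(\hbar^2)$. The associated graded map, composed with
$\varphi$, is the given homomorphism up to the factor $\hbar^d$ in degree
$d$.
\end{proof}

For $n=2$, Lee \cite{L} proved that $\varphi$ is an isomorphism. We do not
know whether this holds for $n\ge3$.

The assumption $1\notin[A,A]$ is not needed for $n=2$. We used it to control
supports in Proposition \ref{graphs}.

\begin{question}
Can every solution of the classical tetrahedron equation in the Weyl algebra
be quantized?
\end{question}

\begin{thebibliography}{BEER}

\bibitem[Ba]{Ba} V. Bardakov, B. Chuzinov, I. Emel'yanenkov, M. Ivanov,
T. Kozlovskaya, V. Leshkov, \emph{Set-theoretical solutions of simplex
equations}, arXiv:2206.08906.

\bibitem[BEER]{BEER} L. Bartholdi, B. Enriquez, P. Etingof, E. Rains,
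\emph{Groups and Lie algebras corresponding to the Yang--Baxter equations},
J. Algebra 305 (2006), 742--764; corrected version on arXiv.

\bibitem[BS]{BS} V. Bazhanov, Yu. Stroganov, \emph{Conditions of
commutativity of transfer matrices on a multidimensional lattice}, Theoret.
and Math. Phys. 52 (1982), 685--691.

\bibitem[CS]{CS} J. S. Carter, M. Saito, \emph{On formulations and solutions
of simplex equations}, Internat. J. Modern Phys. A 11 (1996), 4453--4463.

\bibitem[CT]{CT} M. Chirkov, D. Talalaev, \emph{Coboundary ternary
structures}, arXiv:2611.39446.

\bibitem[Dr1]{Dr1} V. Drinfeld, \emph{On quasitriangular quasi-Hopf algebras
and on a group that is closely connected with
${\rm Gal}(\overline{\QQ}/\QQ)$}, Leningrad Math. J. 2 (1991), 829--860.

\bibitem[Dr2]{Dr2} V. Drinfeld, \emph{On some unsolved problems in quantum
group theory}, Lecture Notes in Math. 1510, Springer, 1992, 1--8.

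\bibitem[En]{En} B. Enriquez, \emph{A cohomological construction of
quantization functors of Lie bialgebras}, Adv. Math. 197 (2005), 430--479.

\bibitem[EE]{EE} B. Enriquez, P. Etingof, \emph{On the invertibility of
quantization functors}, J. Algebra 289 (2005), 321--345.

\bibitem[EK1]{EK1} P. Etingof, D. Kazhdan, \emph{Quantization of Lie
bialgebras, I}, Selecta Math. (N.S.) 2 (1996), 1--41.

\bibitem[EK2]{EK2} P. Etingof, D. Kazhdan, \emph{Quantization of Lie
bialgebras, II}, Selecta Math. (N.S.) 4 (1998), 213--231.

\bibitem[FM]{FM} I. Frenkel, G. Moore, \emph{Simplex equations and their
solutions}, Comm. Math. Phys. 138 (1991), 259--271.

\bibitem[Hi]{Hi} J. Hietarinta, \emph{Some constant solutions to
Zamolodchikov's tetrahedron equations}, arXiv:hep-th/9211012.

\bibitem[L]{L} P. Lee, \emph{The pure virtual braid group is quadratic},
Selecta Math. (N.S.) 19 (2013), 461--508.

\bibitem[MN]{MN} J.-M. Maillet, F. Nijhoff, \emph{The tetrahedron equation
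and the four-simplex equation}, Phys. Lett. A 134 (1989), 221--228.

\bibitem[Z]{Z} A. Zamolodchikov, \emph{Tetrahedra equations and integrable
systems in three-dimensional space}, Soviet Phys. JETP 52 (1980), 325--336.

\end{thebibliography}

\end{document}
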